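\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoa}{Theorem A}
\newtheorem*{theob}{Theorem B}
\newtheorem*{coro}{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{la}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
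\DeclareMathOperator{\loc}{loc}
\numberwithin{equation}{section}

\begin{document}
\title{Order of vanishing of Heegner points over ring class fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve and $K$ an imaginary quadratic field
satisfying the Heegner hypothesis. Darmon's refined conjecture of
Mazur--Tate type predicts a lower bound for the order of vanishing of the
Heegner points of squarefree conductor $S$ in the augmentation filtration,
and predicts that the leading coefficient comes from $E(K)$. We prove both
statements, for arbitrary $S$, at every odd prime $p$ such that $E[p]$ is
irreducible. Under parity conditions we also obtain the order of vanishing
at $p=2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve of conductor $N$, and let $K$ be an
imaginary quadratic field of discriminant $D<-4$ in which every prime factor
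of $N$ splits. For a squarefree integer $S$ prime to $ND$, let $K[S]$ be the
ring class field of conductor $S$, let $\Gamma_S=\Gal(K[S]/K)$, and let
$I_S$ be the augmentation ideal of $\Z[\Gamma_S]$. The Heegner point
$y_S\in E(K[S])$ gives an element
\[ \Theta_S=\sum_{\sigma\in\Gamma_S}\sigma y_S\otimes\sigma
   \in E(K[S])\otimes\Z[\Gamma_S]. \]
Let $\omega$ be the quadratic character of $K$. With
$\beta^+=\sum_{d|S}\mu(d)y_d$ and $\beta^-=\sum_{d|S}\mu(d)\omega(d)y_d$, set
\[ \theta'(E,S)=\sum_{\sigma,\sigma'\in\Gamma_S}
   \sigma\beta^+\otimes\sigma'\beta^-\otimes\sigma{\sigma'}^{-1}
   \in E(K[S])^{\otimes2}\otimes\Z[\Gamma_S]. \]

The element $\theta'(E,S)$ is an algebraic substitute for the derivative of
$L(E/K,s)$. Let $r$ be the rank of $E(K)$, and suppose $r\geq1$. In analogy
with the conjectures of Mazur and Tate~\cite{MT} on modular symbols,
Darmon~\cite[\S2.1]{Da} conjectured in 1992 that
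\begin{itemize}
\item[(D1)] $\theta'(E,S)$ lies in $E(K[S])^{\otimes2}\otimes I_S^{r-1}$;
\item[(D2)] its image in $E(K[S])^{\otimes2}\otimes I_S^{r-1}/I_S^r$ comes
from $E(K)^{\otimes2}\otimes I_S^{r-1}/I_S^r$.
\end{itemize}
A third part of his conjecture expresses this leading coefficient by a
formula of Birch and Swinnerton-Dyer type. We do not treat that formula.

Darmon proved (D1) and (D2) when \emph{all prime factors of $S$ are inert}
in $K$, after inverting $2$, $3$, the primes less than $(r-1)/2$, the primes
dividing a Tamagawa number, and the primes $p$ at which the $p$-adic Galois
representation of $E$ is not surjective. Longo and Vigni~\cite{LV} carried
his method over to higher weight, again for inert primes. Recently Castella
and Sano~\cite{CS} approached refined conjectures of this type through an
equivariant Heegner point main conjecture. For the original conjectures of
Mazur and Tate, see Ota~\cite{Ot} and Bullach and Honnor~\cite{BH}.

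In this paper we allow arbitrary $S$, and we invert far fewer primes. Call a
prime $p$ \emph{admissible} if either
\begin{itemize}
\item $p$ is odd and $E[p]$ is an irreducible $G_\Q$-module; or
\item $p=2$, $\Gal(K(E[2])/K)\cong\GL_2(\F_2)$, and the class number of $K$
and the Tamagawa numbers of $E/\Q$ are odd.
\end{itemize}
Let $r_p\geq r$ be the corank of the $p^\infty$-Selmer group of $E/K$.

\begin{theoa}
For every admissible prime $p$ and every squarefree $S$ prime to $ND$,
\[ \Theta_S\in E(K[S])\otimes I_S^{\lfloor r_p/2\rfloor}\otimes\Z_p. \]
\end{theoa}

\begin{theob}
Suppose moreover that $p$ is odd and that $r=2\rho+1$. Then the image of
$\Theta_S$ in $E(K[S])\otimes I_S^\rho/I_S^{\rho+1}\otimes\Z_p$ comes from
$E(K)\otimes I_S^\rho/I_S^{\rho+1}\otimes\Z_p$.
\end{theob}

\begin{coro}
Let $Z\subseteq\Q$ be obtained from $\Z$ by inverting the primes which are
not admissible. For every squarefree $S$ prime to $ND$, {\rm(D1)} holds
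after tensoring with $Z$, and {\rm(D2)} holds after tensoring with $Z[1/2]$.
\end{coro}

There is no condition on the reduction of $E$ at $p$, complex multiplication
is allowed, and the Tate--Shafarevich group is not assumed finite. By
Mazur~\cite{Ma}, every prime $p>163$ is admissible. If $E$ has no rational
isogeny of odd prime degree, then (D1) and (D2) hold over $\Z[1/2]$.
Sometimes nothing has to be inverted. For instance, take the rank three
curve $y^2+y=x^3-7x+6$ of conductor $5077$, and any $K$ as above with $-D$
prime. Then (D1) holds over $\Z$ for all $S$.

The proof starts from the derivative classes of Kolyvagin~\cite{Ko}. As in
Darmon's work, we kill a leading term by pairing it with a Selmer class
which is locally trivial at the primes involved in that term. An inert prime
imposes two conditions on the Selmer class and accounts for one power of
$I_S$, which is the correct ratio. After enlarging the field, we can treat
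the Tamagawa primes in the same way. A split prime of $S$, however, can
impose four conditions. To remove them we twist by a character which is
generic at that prime, so that the local cohomology disappears. Twisting
normally destroys the Selmer classes. Our main point is that they can be
preserved, by moving the local conditions at some Kolyvagin primes at the
same time and replacing the Heegner class by a matching combination of its
derivatives.

The generic characters are limits, along an ultrafilter, of tamely ramified
ones. Ultrafilters were brought into Kolyvagin's method by
Sweeting~\cite{Sw}; see also Loeffler and Zerbes~\cite{LZ}. Tame characters
serve as Iwasawa variables in Kriz and Nordentoft~\cite{KN}. The deformation
of Heegner points along ring class characters ramified at auxiliary split
primes occurs in OpenAI's work on the $p$-converse theorem, of which
\cite{Notes} gives an account. We prove what we need from these techniques.

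Notations are collected in \S2. In \S3 we construct ring class characters
and reduce to a convenient Galois group. The Selmer groups are studied in
\S4 and the derivative classes in \S5. Theorem A is proved in \S6, in a
stronger form. From that form we deduce Theorem B and the Corollary in \S7.

\section{Notations}

Fix an admissible prime $p$ and a generator of $\Z_p(1)$. Put
\begin{itemize}
\item $T:=$ the $p$-adic Tate module of $E$, with Weil pairing
$\langle\ ,\ \rangle$,
\item $\tau:=$ a complex conjugation in $G_\Q$,
\item $a_\ell:=$ the trace of Frobenius at $\ell\nmid N$,
\item $c_\ell:=$ the Tamagawa number at $\ell\mid N$.
\end{itemize}
For a finite extension $K'$ of a completion $K_v$ at a finite place, put
\begin{itemize}
\item $E^0(K'):=$ the group of points reducing to the identity component of
the N\'eron model,
\item $\hat E(K'):=\varprojlim E(K')/p^j$.
\end{itemize}
By Lang's theorem, the norm is surjective on $E^0$ in unramified extensions.
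We write $\bar v=\tau v$. Tensor products of $\Z_p$-modules are over $\Z_p$
unless another ring is shown.

Fix a modular parametrization $X_0(N)\to E$ sending $\infty$ to $0$, and an
ideal $\mathfrak N$ with $\cO_K/\mathfrak N\cong\Z/N\Z$. For $c$ squarefree
and prime to $ND$, let $\cO_c$ be the order of conductor $c$. The point
$y_c$ is the image of
$(\C/\cO_c\to\C/(\mathfrak N\cap\cO_c)^{-1})$. We use the following
standard facts (see \cite[\S3.2]{Da}, \cite[\S3]{Gr}, \cite[\S4]{Ne2}).
\begin{itemize}
\item[(H1)] $K[c]/K$ is unramified outside $c$. The group $\Gal(K[c]/K[1])$
is the product of the inertia groups $\Gal(K[c]/K[c/\ell])$, $\ell\mid c$,
which are cyclic of order $\ell-\omega(\ell)$. Every element of
$G_\Q\setminus G_K$ is an involution on $K[c]$ and inverts $\Gamma_c$. In
particular an inert prime not dividing $c$ splits completely in $K[c]/K$.
\item[(H2)] For $\ell\mid c$ one has
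$\Tr_{K[c]/K[c/\ell]}y_c=e_\ell\, y_{c/\ell}$. Here $e_\ell=a_\ell$ if
$\ell$ is inert, and $e_\ell=a_\ell-\Fr_v-\Fr_v^{-1}$ if $\ell=v\bar v$
splits.
\item[(H3)] If $\ell\mid c$ is inert, then modulo every prime above $\ell$
the point $y_c$ is the image of $y_{c/\ell}$ under the $\ell$-power
Frobenius endomorphism.
\end{itemize}

\section{Ring class characters and a reduction}

\subsection{The module $E[p]$}
We begin with a well-known fact.

\begin{la}\label{image}
The $G_K$-module $E[p]$ is absolutely irreducible. If $p$ is odd, the image
of $G_K$ in $\GL(T)$ contains a scalar which is not $1$ modulo $p$.
\end{la}
\begin{proof}
We may suppose $p$ odd. Since $\tau$ has eigenvalues $\pm1$, the
$G_\Q$-module $E[p]$ is absolutely irreducible. If its restriction to $G_K$
is not, then all elements outside $G_K$ have trace zero, and
$K\subseteq\Q(E[p])$. This forces $D=-p$, $p\geq7$ and $p\nmid N$. A lift of
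a generator of tame inertia at $p$ lies outside $G_K$. By \cite[\S1.11]{Se}
the ratio of its eigenvalues has order $p\pm1$, so it is not $-1$, a
contradiction.

Let $H$ be the image of $G_K$ in $\GL_2(\F_p)$. Suppose that $H$ contains no
scalar other than $1$. Then $H\not\supseteq\SL_2(\F_p)$, so $p\nmid|H|$ by
\cite[Proposition 15]{Se}. The normal subgroup $H\cap\SL_2(\F_p)$ is
nontrivial and has odd order prime to $p$. Hence $p\geq5$, this subgroup
lies in a unique Cartan subgroup $C$, and $H$ normalizes $C$. Every
$g\in H\setminus C$ satisfies $g^2=-\det g$, so $\det g=-1$. These elements
generate $H$, which contradicts $[K(\mu_p):K]>2$. Thus some $g\in G_K$ is a
nontrivial scalar on $E[p]$, and $g^{p^n}$ tends to the required scalar in
$\GL(T)$.
\end{proof}

It follows that $E(K[c])[p]=0$ for all $c$. It also follows that the image
of $G_{K(\mu_{p^\infty})}$ in $\SL_2(\F_p)$ is not a $p$-group: otherwise it
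would be trivial by irreducibility, and the image of $G_K$ would be abelian.

\subsection{Auxiliary primes}
Call a prime $\ell\nmid NDp$ \emph{auxiliary} if it splits in $K$,
$\ell\equiv1\pmod p$ and $a_\ell\not\equiv2\pmod p$. For such a prime,
$e_\ell$ is a unit in the group ring over $\Z_p$ of any $p$-group quotient
of $\Gamma_c$, $\ell\nmid c$. Moreover $E(\F_\ell)[p]=0$, so local duality
and the Euler characteristic formula give
\begin{equation}\label{acyclic}
H^i(K_v,E[p])=0\quad\text{for all $i$ and all $v\mid\ell$.}
\end{equation}

\begin{la}\label{char}
Let $\Sigma$ be a finite set of finite places of $K$. There is an integer
$a\geq0$, equal to $0$ if $p$ is odd, with the following property. Let
$e\geq1$, and let $\chi_v:K_v^\times\to p^a(\Z/p^e\Z)$, $v\in\Sigma$, be
continuous homomorphisms, unramified if $p=2$. Then for infinitely many
auxiliary primes $\ell=\lambda\bar\lambda$ there is a $\Z/p^e\Z$-valued
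idele class character $\chi$ which has the components $\chi_v$, is
unramified outside $\Sigma\cup\{\lambda\}$, and maps the units at $\lambda$
onto $\Z/p^e\Z$.
\end{la}
\begin{proof}
Adding places with $\chi_v=0$, we may assume that $\Sigma$ generates the
class group. Let $U$ be the group of $\Sigma$-units. It is enough to find
$\lambda$ above an auxiliary prime $\ell\equiv1\pmod{p^e}$ whose $p^e$-th
power residue symbol equals $-\sum\chi_v$ on $U$. Let
\[ \delta:G_{K(\mu_{p^\infty})}\longrightarrow\Hom(U,\Z_p) \]
be the Kummer map. By Chebotarev's theorem it suffices to show that every
element of $p^a\Hom(U,\Z_p)$ is $\delta(g)$ for some $g$ without nonzero
fixed vector in $E[p]$.

The group $H^1(K(\mu_{p^\infty})/K,\mu_{p^\infty})$ is finite, and is zero
for odd $p$. So $\delta$ has open image, and is onto for odd $p$. Since the
target is a pro-$p$ group, every element of order prime to $p$ in the image
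of $G_{K(\mu_{p^\infty})}$ in $\SL_2(\F_p)$ comes from $\ker\delta$. Choose
$g_0\in\ker\delta$ giving a nontrivial such element. It has no nonzero fixed
vector.

For $p=2$, choose $a$ such that $p^a\Hom(U,\Z_p)$ consists of values
$\delta(g)$ with $g$ trivial on $E[p]$, and use $gg_0$. For odd $p$, take
any $g$ with the required $\delta(g)$. If $g$ is trivial on $E[p]$, use
$gg_0$. If $g$ is a nontrivial unipotent, then the image of $G_K$ contains
$\SL_2(\F_p)$. We can then choose $g_0$ acting as $-1$, and again use
$gg_0$. In all other cases $g$ itself works.
\end{proof}

For such a $\chi$ put $\chi^-=\chi-\chi\circ\tau$. This character is trivial
on the ideles of $\Q$. If it is unramified above $p$, it is tame, and so it
factors through the ring class group whose conductor is the product of the
primes at which it ramifies.

\subsection{The reduction}\label{reduction}
Let $M$ be a finitely generated $\Z_p[\Gamma_c]$-module. Since
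$E(K[c])[p]=0$, Kummer theory and inflation-restriction give a natural
injection
\begin{equation}\label{kummer}
(E(K[c])\otimes M)^{\Gamma_c}\hookrightarrow
H^1(K[c],T\otimes M)^{\Gamma_c}=H^1(K,T\otimes M).
\end{equation}
The functor on the right is left exact in $M$. Let
$z_c\in H^1(K,T\otimes\Z_p[\Gamma_c])$ be the image of $\Theta_c$. By (H2),
$z_c$ projects to $e_\ell z_{c/\ell}$.

For a $p$-extension $L/K$ inside $K[S]$, put $G=\Gal(L/K)$ and $R=\Z_p[G]$.
Let $I$ be the augmentation ideal of $R$, and let $z\in H^1(K,T\otimes R)$
be the image of $z_S$. Consider the statements
\begin{itemize}
\item[(A)] $z$ maps to $0$ in
$H^1(K,T\otimes R/I^{\lfloor r_p/2\rfloor})$;
\item[(B)] the class of $z$ in $H^1(K,T\otimes I^\rho/I^{\rho+1})$ comes
from $E(K)\otimes I^\rho/I^{\rho+1}$.
\end{itemize}
If $L$ is maximal, then $R/I^m=\Z_p\otimes\Z[\Gamma_S]/I_S^m$ for all $m$.
So by \eqref{kummer} these statements imply Theorems A and B respectively.

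If $p\mid S$, then $L\subseteq K[S/p]$ by (H1), and the statements for
$(S/p,L)$ imply those for $(S,L)$. So we assume $p\nmid S$. They also pass
from $(S',L')$ to $(S,L)$ whenever $L\subseteq L'$ and $S'/S$ is a product
of auxiliary primes, because the factors $e_\ell$ are then units. Put
\[ \Omega:=\{\ell\mid S:\ \ell\text{ is inert}\}\cup
   \{\ell\mid N:\ p\mid c_\ell\}. \]
For $\ell\in\Omega$ let $G_\ell\subseteq G$ be the decomposition group. It
is the same for all places above $\ell$.

\begin{la}\label{cover}
After multiplying $S$ by auxiliary primes and enlarging $L$, we may assume
\begin{equation}\label{product}
G=G_0\times\prod_{\ell\in\Omega}G_\ell\quad\text{for some subgroup }G_0.
\end{equation}
\end{la}
\begin{proof}
If $p=2$, take $L$ maximal. As the class number and the $c_\ell$ are odd,
\eqref{product} follows from (H1).

Let $p$ be odd, and let $\Sigma$ consist of the places above $NDSp$. For
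each $\ell\in\Omega$ apply Lemma~\ref{char}, with $\chi_v=0$ at all places
of $\Sigma$ except one place $v\mid\ell$. If $\ell$ is inert, let
$p^e\,\|\,\ell+1$, and let $\chi_v$ map $K_v^\times/\Q_\ell^\times$ onto
$\Z/p^e\Z$. (If $e=0$ then $G_\ell$ is trivial and nothing is needed.) If
$\ell\mid N$, let $p^e$ kill $G$, and let $\chi_v=\ord_v$. Adjoin to $L$ the
fields cut out by the resulting characters $\chi^-$. In the new Galois
group, the character attached to $\ell$ maps $G_\ell$ isomorphically onto
$\Z/p^e\Z$ and kills the other $G_{\ell'}$. Take for $G_0$ the intersection
of their kernels.
\end{proof}

From now on we fix $(S,L)$ satisfying \eqref{product}. For
$J\subseteq\Omega$ let $G_J$ be the quotient of $G$ by the $G_\ell$ with
$\ell\notin J$, and let $I_J$ be the augmentation ideal of $\Z_p[G_J]$.

\begin{la}\label{support}
The map $I^m/I^{m+1}\to\bigoplus_{|J|\leq m}I_J^m/I_J^{m+1}$ is injective.
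\end{la}
\begin{proof}
The module $I^m/I^{m+1}$ is spanned by products of $m$ elements $g-1$, each
$g$ lying in one factor of \eqref{product}. Let $B_J$ be the span of the
products which involve exactly the $G_\ell$ with $\ell\in J$, and possibly
$G_0$. It is zero unless $|J|\leq m$. The projection of $G$ onto its direct
factor $G_J$ acts as the identity on $B_{J'}$ if $J'\subseteq J$, and as
zero otherwise. So a nonzero sum $\sum x_{J'}$, $x_{J'}\in B_{J'}$, survives
in $G_J$ when $J$ is minimal with $x_J\neq0$.
\end{proof}

\section{The groups $H^1(M)$ and $\Sel^Q(M)$}

\subsection{Towers}
Fix a nonprincipal ultrafilter on the positive integers. The words ``almost
all $n$'' and the symbol $\lim$ refer to it. Let $\cG$ be the ultrapower of
$G_K$. It contains $G_K$ diagonally, and $\tau$ acts on it by conjugation.

A \emph{tower} of rank $t\geq0$ is a family of characters
\[ \psi_{i,n}:\Gamma_{\ell_{i,n}}\longrightarrow\Z/p^n\Z
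   \qquad(1\leq i\leq t,\ n\geq1). \]
Here the $\ell_{i,n}\nmid S$ are auxiliary primes, distinct for fixed $n$,
and each $\psi_{i,n}$ is surjective on inertia at $\ell_{i,n}$ and trivial
on the decomposition groups above $Np$. By Lemma~\ref{char}, towers of every
rank exist. Given a tower, put
\begin{itemize}
\item $\Lambda:=\Z_p[[X_1,\dots,X_t]]$, with maximal ideal $\m$,
\item $\Psi(g):=\prod_i(1+X_i)^{\lim\psi_{i,n}(g_n)}\in\Lambda^\times$ for
$g=(g_n)\in\cG$.
\end{itemize}
For a $\Lambda[G]$-module $M$, let $\cG$ act on $T\otimes M$ through its
limit action on $T$, through $\Psi$ and through $\cG\to G$. A
$\Lambda$-module is always given the trivial action of $G$. If $M$ is finite
and $n$ is large, the $\psi_{i,n}$ define in the same way an action of $G_K$
on $T\otimes M$, the \emph{$n$-th action}. All its composition factors are
$E[p]$. Hence $(T\otimes M)^{\cG}=0$ for finite $M$, and then for all $M$.

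For finite $M$, call a cocycle $x:\cG\to T\otimes M$ \emph{internal} if
$x(g)=\lim x_n(g_n)$, where $x_n$ is a continuous cocycle for the $n$-th
action. For arbitrary $M$, call $x$ internal if it takes values in
$T\otimes M_0$ for a finitely generated submodule $M_0$ and is internal
modulo every $\m^jM_0$. By the Artin--Rees lemma the choice of $M_0$ does
not matter. Let $H^1(M)$ be the group of classes of internal cocycles.

Since there are no invariants, \emph{the functor $H^1$ is left exact}. It is
the union of its values on finitely generated submodules, and
$H^1(M)=\varprojlim H^1(M/\m^jM)$ for finitely generated $M$. Thus
definitions and identities for finite modules extend to all modules, by an
inverse limit followed by a direct limit. We use this without further
comment. For a finitely generated $R$-module $M$, the usual group
$H^1(K,T\otimes M)$ injects into $H^1(M)$.

\subsection{Local conditions}
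Let $(v_n)$ be a sequence of finite places not above $Np$ at which the
action is unramified. A class is \emph{unramified} there if it vanishes on
the ultraproduct of the inertia groups.

Let $v$ be a fixed place which is above $Np$ or is inert. Then $\Psi$ is
trivial on $G_{K_v}$. If $K'/K_v$ is finite and $G_{K'}$ acts trivially on
$M$, the local Tate pairing with points gives a natural map
\[ \partial_{K'}:H^1(M)\longrightarrow\Hom(\hat E(K'),M). \]
Enlarging $K'$ composes $\partial_{K'}x$ with the norm. If $G_{K_v}$ acts
trivially on $M$ and $\partial_{K_v}x=0$, we call $x$ \emph{Kummer} at $v$.
By local duality $x$ then has a localization
$\loc_vx\in\hat E(K_v)\otimes M$. At an inert place $v\neq p$, Kummer is the
same as unramified. For $v\mid Np$ and arbitrary $M$, we call $x$
\emph{finite} at $v$ if $\partial_{L_w}x$ kills $E^0(L_w)$, where $w\mid v$.
If $G_{K_v}$ acts trivially on $M$, this means that $\partial_{K_v}x$ kills
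$E^0(K_v)$.

A \emph{Kolyvagin prime} is a sequence $q=(q_n)$ of inert primes not
dividing $NSp$, with $\lim q_n=-1$ and $\lim a_{q_n}=0$ in $\Z_p$. Two of
them are distinct if they differ for almost all $n$. In a decomposition
group of $G_\Q$ at $q_n$ we fix a Frobenius element $F_n$ and a lift
$\sigma_n$ of a generator of tame inertia. Then $F=\lim F_n\in\GL(T)$ is an
involution of determinant $-1$. By (H1), the elements $\phi=(F_n^2)$ and
$\sigma=(\sigma_n)$ of $\cG$ act trivially on $T\otimes M$. So we have maps
\[ f_q,\ s_q:H^1(M)\longrightarrow T\otimes M,\qquad
   f_qx=x(\phi),\quad s_qx=F\,x(\sigma). \]
The class $x$ is unramified at $q$ if and only if $s_qx=0$.

Each of these conditions is preserved by maps of coefficient modules, and
each can be tested after an injection of coefficient modules.

Let $Q$ be a finite set of Kolyvagin primes. Let $H^1_Q(M)$ consist of the
classes which are unramified at every sequence of places not above $NSp$, the
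$\ell_{i,n}$ or $Q$. For a $\Lambda$-module $M$, put
\[ \Sel^Q(M):=\{x\in H^1_Q(M):\ x\text{ is Kummer above }Np
   \text{ and unramified above }S\}. \]
If a variable $X_i$ kills $M$, then by \eqref{acyclic} this group does not
change when we delete that variable from the tower. In particular
$\Sel^\emptyset(\Z_p)$ is the usual compact Selmer group of $E/K$, of rank
$r_p$.

For a cocycle $x$ put $x^\tau(g)=\tau x(\tau g\tau)$. It is a cocycle for
the action with $\Psi$ replaced by $\Psi^{-1}$.

\begin{prop}\label{recip}
There are units $u_q\in\Lambda^\times$ such that, for all $\Lambda$-modules
$M$, $M'$ and all $x\in H^1_Q(M)$, $x'\in H^1_Q(M')$,
\[ \sum_{q\in Q}u_q\bigl(\langle s_qx,f_qx'\rangle
   -\langle f_qx,s_qx'\rangle\bigr)+\sum_{v\mid NSp}(x,x'^\tau)_v=0 \]
in $M\otimes_\Lambda M'$. Here $(\ ,\ )_v$ is the local cup product pairing.
\end{prop}
\begin{proof}
We may take $M$ and $M'$ finite, and apply the reciprocity law to
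$x_n\cup x_n'^\tau$. The auxiliary primes contribute nothing, by
\eqref{acyclic}. Since $q_n^2-1$ is highly divisible by $p$, the local
pairing of two cocycles $x$ and $y$ at $q$ is a fixed unit times
\[ \langle x(\sigma),y(\phi)\rangle-\langle x(\phi),y(\sigma)\rangle. \]
Conjugating by $(F_n)$ instead of $\tau$ changes the class $x'^\tau$ only by
a value of $\Psi$. The conjugate of $x'$ by $(F_n)$ takes the value
$Fx'(\phi)$ at $\phi$. It takes the value $-Fx'(\sigma)$ at $\sigma$,
because $\lim q_n=-1$. Now use $\langle w,Fw'\rangle=-\langle Fw,w'\rangle$.
\end{proof}

\subsection{A presentation of $\Sel^Q$}
For the module $E[p^j]$, the Selmer group dual to $\Sel^Q$ is its subgroup
$\Sel^Q_{\rm str}$ of classes with $f_q=s_q=0$ for all $q\in Q$. The
Greenberg--Wiles formula \cite[(8.7.9)]{NSW} reads
\begin{equation}\label{GW}
|\Sel^Q(\Z/p^j\Z)|=p^{2j|Q|}\cdot|\Sel^Q_{\rm str}(\Z/p^j\Z)|.
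\end{equation}

\begin{prop}\label{matrix}
Let $g=\dim\Sel^Q(\F_p)$, a number independent of the tower. There is a
matrix $A$ over $\Lambda$, with $g$ columns and $g-2|Q|$ rows, such that
\[ \Sel^Q(M)\cong\ker(A:M^g\to M^{g-2|Q|}) \]
naturally in the $\Lambda$-module $M$. The maps $f_q$ and $s_q$ are also
given by matrices over $\Lambda$.
\end{prop}
\begin{proof}
First fix $n$. Let $j\leq n$ be the largest integer such that $p^j$ divides
$q_n+1$ and $a_{q_n}$ for all $q\in Q$, and put $\Lambda_n=\Lambda/\m^j$.
Then $j$ tends to infinity along the ultrafilter. Let $M$ be a finite
$\Lambda_n$-module, and use the $n$-th action. For $v\mid Np$ let $Z_v(M)$
be the group of Kummer cocycles of $G_{K_v}$. For $v$ above one of the
$\ell_{i,n}$ or $q_n$ let it be the group of all cocycles.

Each $Z_v$ is an exact functor. Above $Np$ it is left exact as the kernel of
$\partial_{K_v}$, and it preserves surjections because the coboundaries and
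$\hat E(K_v)\otimes M$ do. At the other places it is $T\otimes M$ or
$(T\otimes M)^2$. Hence the Selmer complex \cite{Ne1} with the local
conditions $[T\otimes M\to Z_v(M)]$ is exact in $M$, and its cohomology
groups $\tilde H^i(M)$ form a $\delta$-functor. We have $\tilde H^0=0$, and
$\tilde H^1$ is the Selmer group for the $n$-th action. By the Poitou--Tate
sequence \cite[(8.6.10)]{NSW}, $\tilde H^2(\F_p)$ has the order of the dual
Selmer group. So for almost all $n$, by \eqref{GW},
\[ \dim\tilde H^1(\F_p)=g,\qquad\dim\tilde H^2(\F_p)=g-2|Q|. \]

Let $^\vee$ denote the Pontryagin dual. Being left exact, $\tilde H^1$
equals $\Hom(\cX,-)$ with $\cX=\tilde H^1(\Lambda_n^\vee)^\vee$. Embedding
$\F_p$ in the injective module $\Lambda_n^\vee$, we get an injection
$\Ext^1_{\Lambda_n}(\cX,\F_p)\hookrightarrow\tilde H^2(\F_p)$. So $\cX$ has
a presentation with $g$ generators and $g-2|Q|$ relations. This gives a
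matrix $A_n$ over $\Lambda_n$ with $\tilde H^1(M)=\ker(A_n|M^g)$.

Take $A=\lim A_n$. The assertion follows for finite $M$, and then for all
$M$. The last statement is Yoneda's lemma.
\end{proof}

\subsection{A lemma of Chebotarev type}
Let $k$ be a field of characteristic $p$ which is a $\Lambda$-algebra. Call
$k$ \emph{twisted} if some $X_i$ has nonzero image in $k$. Then $1+X_i$ has
infinite order in $k^\times$, since the image of $\Lambda$ is a local domain
of characteristic $p$.

\begin{la}\label{cheb}
Let $k$ be twisted and let $V\subseteq H^1(k)$ be a subspace of finite
dimension. As $q$ runs over the Kolyvagin primes outside a given finite set,
the forms $(x,x')\mapsto\langle f_qx,f_qx'\rangle$ span the space of
alternating forms on $V$.
\end{la}
\begin{proof}
Let $x_1,\dots,x_d$ be cocycles giving a basis of $V$. Put $W=T\otimes k$,
and let $\cH$ be the kernel of $\cG\to\GL(T)\times\Lambda^\times$. Inertia
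at the primes $\ell_{i,n}$ supplies an element $\gamma\in\cG$ which is
trivial on $T$ and has $\Psi(\gamma)=1+X_i$. It is central in $\cG/\cH$, so
$H^1(\cG/\cH,W)=0$. Therefore the restrictions of $x_1,\dots,x_d$ to $\cH$
are linearly independent $\cG$-equivariant homomorphisms to $W$.

Likewise the maps $h\mapsto x_j(\tau h\tau)$ are independent equivariant
homomorphisms to the conjugate module $W^\tau$. The modules $W$ and $W^\tau$
are absolutely simple. They are not isomorphic, since $\gamma$ acts on them
by different scalars. Hence the image of $\cH$ in $W^d\oplus(W^\tau)^d$
spans this space over $k$. It follows that the vectors
\[ w(h)=\bigl(x_j(\tau h\tau h)\bigr)_j
   =\bigl(x_j(\tau h\tau)+x_j(h)\bigr)_j\qquad(h\in\cH) \]
form a subgroup which spans $W^d$.

Each $w(h)$ equals $(f_qx_j)_j$ for some $q$. Indeed, let the $x_j$ take
values in $T\otimes M_0$ with $M_0$ finitely generated, and represent them
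modulo each $\m^eM_0$ by sequences of cocycles. For given $n$, the $n$-th
members of these sequences with $e\leq n$ factor through a finite Galois
extension of $\Q$ containing $K(E[p^n])$. By Chebotarev's theorem choose
$q_n$, avoiding finitely many primes, such that $F_n=\tau h_n$ on this
extension. Then $q=(q_n)$ is as required.

If the lemma were false, a nonzero quadratic form
$\sum_{j<j'}c_{jj'}\langle w_j,w_{j'}\rangle$ on $W^d$ would vanish at all
$w(h)$. By polarization, a quadratic form which vanishes on a spanning
subgroup is zero. This is a contradiction.
\end{proof}

\section{The classes $\kappa_Q$}

\subsection{Derivatives}
The following is Kolyvagin's construction, with group ring coefficients
(compare \cite{Gr}, \cite{Ho}).

\begin{prop}\label{koly}
For every tower there are classes $\kappa_Q\in H^1_Q(\Lambda[G])$, indexed
by the finite sets $Q$ of Kolyvagin primes, with the following properties.

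1). $\kappa_Q$ is finite at every $v\mid Np$.

2). For $q\in Q$ one has $f_q\kappa_Q=0$ and
$s_q\kappa_Q=f_q\kappa_{Q\setminus\{q\}}$.

3). Setting a variable equal to $0$ sends $\kappa_Q$ to a unit times the
class $\kappa_Q$ of the smaller tower. For the tower of rank $0$,
$\kappa_\emptyset=z$.
\end{prop}
\begin{proof}
Fix $j$, and take $n\geq j$ such that $p^{j+1}$ divides $q_n+1$ and
$a_{q_n}$ for all $q\in Q$. We drop the index $n$. Put $c_0=S\prod\ell_i$,
$c=c_0\prod_{q\in Q}q$ and $\bar R_c=(\Z/p^j\Z)[\Gamma_c]$. Let
$\sigma_q\in\Gamma_c$ be the chosen generator of inertia at $q$, and put
$t_q=\sigma_q-1$ and $t_Q=\prod t_q$.

The ring $\bar R_c$ is free over the tensor product of the group rings of
the $\langle\sigma_q\rangle$. So $\bigcap_qt_q\bar R_c=t_Q\bar R_c$, and
division by $t_Q$ gives a well-defined map $t_Q\bar R_c\to\bar R_{c_0}$. By
(H2) and left exactness, $z_c$ modulo $p^j$ comes from a unique class with
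coefficients in $t_Q\bar R_c$. Divide it by $t_Q$, and map $\bar R_{c_0}$ to
$(\Lambda/\m^j)[G]$. The resulting classes are compatible as $j$ varies, and
they define $\kappa_Q\in H^1_Q(\Lambda[G])$.

Part 3) follows from (H2). For 1), let $K'$ be a completion of $K[c]$ above
$v$. Over $K'$ the class $z_c$ comes from points, so $\partial_{K'}z_c=0$.
This property survives each step of the construction. Since $K'/L_w$ is
unramified, 1) follows from the surjectivity of the norm on $E^0$.

For 2), choose cocycles $\zeta$ and $\zeta_1$ for $z_c$ and $z_{c/q}$ such
that $\zeta\equiv a_q\zeta_1$ modulo $t_q$. Let $N_q$ be the norm element of
$\langle\sigma_q\rangle$. Then $N_q\zeta_1$ represents
$\sum_{\gamma\in\Gamma_c}\gamma y_{c/q}\otimes\gamma$. Write $F=F_n$,
$\sigma=\sigma_n$ and $\phi=F^2$. On $T$, the element $F$ commutes with
$G_{K_q}$ and is the Frobenius endomorphism of the reduced curve.
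Restriction from $K_q$ to a completion of $K[c]$ is injective on
$H^1(-,T\otimes\Z_p[\Gamma_c])$, because $T$ has no invariants there. So by
(H3) the cocycles $\zeta$ and $FN_q\zeta_1$ differ on $G_{K_q}$ by the
coboundary of some $y\in T\otimes\Z_p[\Gamma_c]$. As $\zeta_1(\sigma)=0$ and
$\phi$ is trivial in $\Gamma_c$, this means
\[ \zeta(\sigma)=t_qy,\qquad
   \zeta(\phi)=FN_q\zeta_1(\phi)+(F^2-1)y. \]
Let $\bar y$ be $y$ modulo $t_q$. The second equation gives
\[ (F^2-1)\bar y=(a_q-(q+1)F)\zeta_1(\phi)
   =-qF^{-1}(F^2-1)\zeta_1(\phi), \]
where we used $F^2-a_qF+q=0$. Since $F^2-1$ is injective on $T$, we get
$F\bar y=-q\,\zeta_1(\phi)$.

Now reduce modulo $p^j$. Then $F^2=1$, $q=-1$ and $N_q\in t_q^2\bar R_c$.
Hence the cocycle $\zeta'=\zeta/t_q$, with coefficients in $\bar R_{c/q}$,
satisfies $\zeta'(\phi)=0$ and $F\zeta'(\sigma)=\zeta_1(\phi)$. These values
depend only on the classes. Dividing by the remaining $t_{q'}$ gives 2).
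\end{proof}

\subsection{Moving the local conditions}
Let $B$ be a $\Lambda$-algebra. A \emph{slope} over $B$ is a family
$b=(b_q)_{q\in Q}$, where $Q$ is a finite set of Kolyvagin primes and
$b_q\in B\cup\{\infty\}$. We say that a class $x$ \emph{satisfies $b$} if
$s_qx=b_qf_qx$ for all $q\in Q$. For $b_q=\infty$ this is to mean $f_qx=0$.
Let $Q_\infty=\{q:b_q=\infty\}$. For a $B$-module $M$ put
\[ \Sel_b(M):=\{x\in\Sel^Q(M):\ x\text{ satisfies }b\}, \]
and put
\[ \kappa_b:=\sum_{Q_\infty\subseteq Q'\subseteq Q}
   \Bigl(\prod_{q\in Q'\setminus Q_\infty}b_q\Bigr)\kappa_{Q'}
   \in H^1_Q(B[G]). \]
By Proposition~\ref{koly}, the class $\kappa_b$ satisfies $b$. If two
classes satisfy $b$, then their terms at $Q$ in Proposition~\ref{recip}
vanish after tensoring over $B$. When $Q_\infty=Q$ we have
$\kappa_b=\kappa_Q$, and we write $\Sel_Q$ for $\Sel_b$.

By Proposition~\ref{matrix}, $\Sel_b$ is the kernel of a square matrix over
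$B$. Thus if $B$ is a discrete valuation ring with residue field $k$, then
$\Sel_b(B)$ is free of finite rank and
\begin{equation}\label{saturated}
\Sel_b(B)\otimes_Bk\hookrightarrow H^1(k).
\end{equation}

\section{The order of $\kappa_Q$}

Let $B$ be a $\Lambda$-algebra which is flat over $\Z_p$. We say that a
class in $H^1(B[G])$ has \emph{order at least $m$} if its image in
$H^1(B\otimes R/I^m)$ is zero. It then comes from a unique class in
$H^1(B\otimes I^m)$.

In \S6.1 and \S6.2, $\cO$ is a $\Lambda$-algebra which is a discrete
valuation ring of characteristic $0$, with uniformizer $\pi$. Its residue
field $k$ is assumed to have characteristic $p$ and to be twisted.

\subsection{The generic case}

\begin{prop}\label{generic}
Suppose that $\Psi(\Fr_v)$ has infinite order in $k^\times$ for every split
place $v\mid S$. Let $b$ be a slope over $\cO$. If $\Sel_b(\cO)$ has rank at
least $2m$, then $\kappa_b$ has order at least $m$.
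\end{prop}
\begin{proof}
We may assume $\cO$ complete. We use induction on $m$, for all slopes at
once. The case $m=0$ is empty. Assume the result for $m$, and let
$\Sel_b(\cO)$ have rank at least $2m+2$. Then $\kappa_b$ has order at least
$m$. Suppose that it does not have order at least $m+1$.

By Lemma~\ref{support} there is $J\subseteq\Omega$ with $|J|\leq m$ such
that $\kappa_b$ has nonzero image in $H^1(\cO\otimes I_J^m/I_J^{m+1})$. A
class in $H^1(\cO)$ which vanishes modulo every power of $\pi$ is zero. So
there is an $\cO$-linear map
\[ \eta:\cO\otimes I^m\longrightarrow\cO\otimes I_J^m/I_J^{m+1}
   \longrightarrow\cO/\pi^j \]
with $\eta(\kappa_b)\neq0$. Take $j$ minimal. Then $\eta(\kappa_b)$ comes
from a nonzero class $x\in H^1(k)$, where we identify $k$ with
$\pi^{j-1}\cO/\pi^j\cO$.

For $\ell\in J$ put
\[ \Phi_\ell=\begin{cases}\hat E(K_\ell),&\text{if $\ell$ is inert};\\
   \bigoplus_{v\mid\ell}(E(K_v)/E^0(K_v))\otimes\Z_p,&\text{if $\ell\mid N$}.
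   \end{cases} \]
Each $\Phi_\ell$ is generated by two elements. In the second case this holds
because $p$ is odd, and the odd part of a component group is cyclic. Lift
the localization map $\Sel_b(\cO)\to\bigoplus_{\ell\in J}\Phi_\ell\otimes\cO$
to a map into $\cO^{2m}$. The kernel of the lift is a direct summand of rank
at least $2$. By \eqref{saturated} it contains an element $P$ whose
reduction $\bar P\in H^1(k)$ is linearly independent of $x$. By
Lemma~\ref{cheb} there is a Kolyvagin prime $q\notin Q$ with
\begin{equation}\label{nonzero}
\langle f_qx,f_q\bar P\rangle\neq0.
\end{equation}

Extend $b$ to a slope $b'$ on $Q\cup\{q\}$ by $b'_q=\infty$. The module
$\Sel_{b'}(\cO)$ contains the kernel of $f_q$ on $\Sel_b(\cO)$, so its rank
is at least $2m$. By induction $\kappa_{b'}$ has order at least $m$, and we
can form
\[ x'=\eta(\kappa_{b'})\in H^1_{Q\cup\{q\}}(\cO/\pi^j). \]
Since $s_q\kappa_{b'}=f_q\kappa_b$, we have $s_qx'=f_qx$.

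Apply Proposition~\ref{recip} to $x'$ and $P$, with values in $\cO/\pi^j$.
As $s_qP=0$, the term at $q$ is $u_q\langle f_qx,f_q\bar P\rangle$, which is
not zero by \eqref{nonzero}. We show that all other terms vanish.
\begin{itemize}
\item At the primes of $Q$, both classes satisfy $b$.
\item Let $v\mid S$ be split, of norm $\ell$. The class $P^\tau$ is
unramified at $v$. So its localization is killed by $\ell u^2-a_\ell u+1$,
where $u=\Psi(\Fr_v)^{-1}$. This is a unit of $\cO$, because the image of
$u$ in $k$ is transcendental over $\F_p$.
\item Let $v$ be an inert prime in $J$. Then $\loc_vP=0$.
\item Let $v\mid N$ lie above a prime in $J$. The class $x'$ is finite at
$v$, so $\partial_{K_v}x'$ kills $E^0(K_v)$. By the choice of $P$, the
localization of $P^\tau$ lies in the $\cO$-span of $E^0(K_v)$.
\item Let $v$ lie above a prime in $\Omega\setminus J$. Then $G_{K_v}$ acts
trivially on $\cO[G_J]$. For the image of $\kappa_{b'}$ in $H^1(\cO[G_J])$,
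the map $\partial_{K_v}$ kills a subgroup of finite index in $\hat E(K_v)$:
either $v\mid N$ and the class is finite at $v$, or $\hat E(K_v)$ is a
finite group. Since $\cO[G_J]$ is torsion free, this image is Kummer at $v$.
Hence so is $x'$, and so is $P^\tau$.
\item Let $v\mid Np$ not lie above $\Omega$. Then $E^0(K_v)$ has index prime
to $p$ in $E(K_v)$, and again both classes are Kummer at $v$.
\end{itemize}
This contradiction completes the induction.
\end{proof}

\subsection{A deformation}
We now remove the hypothesis at the split primes.

\begin{prop}\label{deform}
If $\Sel_Q(\cO)$ has rank at least $2m$, then $\kappa_Q\in H^1(\cO[G])$ has
order at least $m$.
\end{prop}
\begin{proof}
Let $m\geq1$. Apply Lemma~\ref{char} with $e=n$. Take $\chi_v=p^a\ord_v$ at
one place above each split prime of $S$, and $\chi_v=0$ at the other places
above $NSp$. The characters $\chi^-$ add a variable $Y$ to the tower. They
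multiply $\Psi(\Fr_v)$ by $(1+Y)^{\pm p^a}$ for each split $v\mid S$. We
work with the larger tower, and view $\cO$ and $k$ as quotients of
$\cO[[Y]]$. We claim:

\medskip
\noindent$(\ast)$ \emph{There is a slope $b$ over $\cO[[Y]]$, on a disjoint
union $Q\cup Q'$, with $b_q=\infty$ on $Q$ and $b_q\in Y\cO[[Y]]$ on $Q'$,
such that $\Sel_b(\cO[[Y]])$ contains $2m$ linearly independent elements.}
\medskip

Assume $(\ast)$, and let $\cO'$ be the localization of $\cO[[Y]]$ at
$(\pi)$. Its residue field is $k((Y))$, so Proposition~\ref{generic}
applies. It shows that $\kappa_b$ has order at least $m$ over $\cO'$. The
map $\cO[[Y]]\to\cO'$ is injective, and remains so modulo every power of
$p$. So it remains injective after tensoring with $R/I^m$, and $\kappa_b$
has order at least $m$ over $\cO[[Y]]$. At $Y=0$ the class $\kappa_b$
becomes a unit times $\kappa_Q$. This gives the proposition.

It remains to prove $(\ast)$. Put $V=\Sel_Q(k)$. By Lemma~\ref{cheb} choose
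$Q'$ such that the forms $\langle f_q\,\cdot\,,f_q\,\cdot\,\rangle$,
$q\in Q'$, span the alternating forms on $V$. Put
\[ f=(f_q)_{q\in Q'},\qquad s=(s_q)_{q\in Q'},\qquad
   [w,w']=\sum_{q\in Q'}u_q\langle w_q,w'_q\rangle. \]
The pairing $[\ ,\ ]$ is alternating and perfect. Since $\dim V\geq2$, the
map $f$ is injective on $V$. For $B=k$, $\cO$ or $\cO[[Y]]$, let
\[ \cF(B)=\{x\in\Sel^{Q\cup Q'}(B):\ f_qx=0\text{ for all }q\in Q\}. \]
By Proposition~\ref{recip},
\begin{equation}\label{isotropic}
[sx,fx']+[sx',fx]=0\qquad\text{for }x,x'\in\cF(B).
\end{equation}
Thus $(f,s)$ embeds $\cF(k)$ as a totally isotropic subspace in a
nondegenerate symmetric space of dimension $4|Q'|$. So
$\dim\cF(k)\leq2|Q'|$. On the other hand, by Proposition~\ref{matrix}, $\cF$
is the kernel of a matrix with $2|Q'|$ more columns than rows. This matrix
must therefore be surjective over $k$, hence over $\cO[[Y]]$. It follows
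that $\cF(\cO[[Y]])$ is free of rank $2|Q'|$, with reductions $\cF(\cO)$ and
$\cF(k)$. The kernel of $s$ on $\cF(k)$ is $V$. So \eqref{isotropic} and a
count of dimensions give
\begin{equation}\label{perp}
s(\cF(k))=f(V)^\perp.
\end{equation}

By \eqref{saturated} choose $P_1,\dots,P_{2m}\in\Sel_Q(\cO)$ whose
reductions $\bar P_i\in V$ are linearly independent. Then the $fP_i$ are
part of a basis of $(T\otimes\cO)^{Q'}$. Let $\cE$ be the module of families
$(w_1,\dots,w_{2m})$ in $(T\otimes\cO)^{Q'}$ such that the matrix
$([w_i,fP_{i'}])$ is alternating. It is a direct summand of the module of
all families. Consider
\begin{equation}\label{tangent}
\cF(\cO)^{2m}\oplus\cO^{Q'}\longrightarrow\cE,\qquad
\bigl((\xi_i),\epsilon\bigr)\longmapsto(s\xi_i-\epsilon fP_i)_i,
\end{equation}
where $\epsilon$ acts componentwise. The image does lie in $\cE$, by
\eqref{isotropic} and $sP_i=0$.

The map \eqref{tangent} is surjective. By Nakayama's lemma it is enough to
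check this modulo $\pi$. Let $(\bar w_i)$ be the reduction of an element of
$\cE$. The rule $(\bar P_i,x)\mapsto[\bar w_i,fx]$ extends to an alternating
form on $V$. By the choice of $Q'$, this form is
$-[\epsilon f\,\cdot\,,f\,\cdot\,]$ for some $\epsilon\in k^{Q'}$. Then
$\bar w_i+\epsilon f\bar P_i$ is orthogonal to $f(V)$, so it lies in
$s(\cF(k))$ by \eqref{perp}.

Now we solve the equations
\[ sx_i=bfx_i\qquad(1\leq i\leq2m) \]
for $b\in(Y\cO[[Y]])^{Q'}$ and lifts $x_i\in\cF(\cO[[Y]])$ of the $P_i$.
Modulo $Y$ take $b=0$ and any lifts. Suppose that the equations hold modulo
$Y^j$, $j\geq1$, and write $sx_i-bfx_i\equiv Y^jw_i$ modulo $Y^{j+1}$. The
matrix $([sx_i-bfx_i,fx_{i'}])$ is skew-symmetric by \eqref{isotropic}. It
is therefore alternating, since $\cO$ has characteristic $0$. So
$(w_i)\in\cE$. Let $((\xi_i),\epsilon)$ be a preimage under \eqref{tangent},
and lift the $\xi_i$ to $\cF(\cO[[Y]])$. Then $x_i-Y^j\xi_i$ and
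$b-Y^j\epsilon$ solve the equations modulo $Y^{j+1}$. In the limit we obtain
a solution. The $x_i$ are linearly independent because the $P_i$ are. This
proves $(\ast)$.
\end{proof}

\subsection{Proof of Theorem A}
The last step is to return to the tower of rank $0$. Since
$\Sel_\emptyset(\Z_p)$ has rank $r_p$, the case $Q=\emptyset$ of the
following theorem is statement (A) of \S\ref{reduction}. It therefore
implies Theorem A.

\begin{theo}\label{main}
Let $Q$ be a finite set of Kolyvagin primes. If $\Sel_Q(\Z_p)$ has rank at
least $2m$, then $\kappa_Q\in H^1(R)$ has order at least $m$.
\end{theo}
\begin{proof}
Let $m\geq1$ and $g=\dim\Sel^Q(\F_p)$. Choose a tower of rank $t=4^g+1$.
Then $\Sel_Q$ is the kernel of a $g\times g$ matrix over $\Lambda$. Its
minors of size $g-2m+1$ lie in the prime ideal
$\mathfrak a=(X_1,\dots,X_t)$, and there are at most $4^g$ of them. Let
$\mathfrak q\subseteq\mathfrak a$ be a minimal prime over the ideal which
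they generate. By Krull's height theorem, $\dim\Lambda/\mathfrak q\geq2$.
Let $B$ be the normalization of $\Lambda/\mathfrak q$. It is a normal local
domain of characteristic $0$, finite over $\Lambda/\mathfrak q$.

Let $\mathfrak P$ be a prime of $B$ of height one containing $p$. It is not
the maximal ideal, so it does not contain all the $X_i$. Thus
$B_{\mathfrak P}$ is a discrete valuation ring with twisted residue field.
The minors vanish in $B$, so $\Sel_Q(B_{\mathfrak P})$ has rank at least
$2m$. By Proposition~\ref{deform}, $\kappa_Q$ has order at least $m$ over
$B_{\mathfrak P}$.

As $B$ is normal, $B/p^jB$ injects into
$\prod_{\mathfrak P}B_{\mathfrak P}/p^jB_{\mathfrak P}$ for all $j$. So
$B\otimes R/I^m$ injects into
$\prod_{\mathfrak P}B_{\mathfrak P}\otimes R/I^m$, and $\kappa_Q$ has order
at least $m$ over $B$. Finally let $\mathfrak a'$ be a prime of $B$ above
$\mathfrak a$. The ring $B/\mathfrak a'$ is finite and free over $\Z_p$, so
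$R/I^m$ injects into $B/\mathfrak a'\otimes R/I^m$. The theorem now follows
from Proposition~\ref{koly}, 3).
\end{proof}

\section{The leading coefficient}

\subsection{Proof of Theorem B}
Let $p$ be odd and $r=2\rho+1$. We prove statement (B) of
\S\ref{reduction}, using the tower of rank $0$. If $\rho=0$, the leading
coefficient is the trace of $y_S$ to $K$. If $r_p>r$, it is zero by
Theorem~\ref{main}. So we assume $\rho\geq1$ and $r_p=r$. Then
$\Sel^\emptyset(\Z_p)=E(K)\otimes\Z_p$, and $I^\rho/I^{\rho+1}$ is a finite
sum of finite cyclic groups. Let $x\in H^1(K,E[p^j])$ be a component of the
class of $z$ in $H^1(K,T\otimes I^\rho/I^{\rho+1})$. We must show that $x$
comes from $E(K)$.

Put $K_\infty=K(E[p^\infty])$. By the scalar in Lemma~\ref{image},
restriction to $K_\infty$ is injective on every $H^1(K,E[p^i])$. A basis of
$E(K)$ modulo torsion gives a Kummer map $G_{K_\infty}\to T^r$. It is
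surjective modulo $p$, because its components are linearly independent and
$E[p]$ is absolutely irreducible. So it is surjective. Let $\cH_0$ be its
kernel, a normal subgroup of $G_\Q$. Since $\Z_p[G_K]$ maps onto $\End(T)$,
every $G_K$-homomorphism $T^r\to E[p^j]$ is a linear combination of the
projections. It is therefore enough to prove that $x$ vanishes on $\cH_0$.

Let $h\in\cH_0$. By Chebotarev's theorem there is a Kolyvagin prime $q$ such
that $F_n$ tends to $\tau h$ in $G_\Q$. Then $f_q$ vanishes on $E(K)$. By
\eqref{GW}, $\Sel^{\{q\}}(\Z/p^i\Z)$ has order at least $p^{i(r+2)}$ for all
$i$. By Proposition~\ref{matrix}, $\Sel^{\{q\}}(\Z_p)$ has rank at least
$r+2$. Hence $s_q$ induces an isomorphism
\[ \Sel^{\{q\}}(\Q_p)\big/(E(K)\otimes\Q_p)\cong T\otimes\Q_p, \]
and $f_q=\alpha\circ s_q$ on $\Sel^{\{q\}}(\Q_p)$ for an endomorphism
$\alpha$ of $T\otimes\Q_p$. Proposition~\ref{recip} gives
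$\langle w,\alpha w\rangle=0$ for all $w$, so $\alpha$ is a scalar. As in
the proof of that proposition,
\[ f_q(y^\tau)=Ff_qy,\qquad s_q(y^\tau)=-Fs_qy \]
for $y\in\Sel^{\{q\}}(\Q_p)$. Thus $\alpha=-\alpha$, that is, $\alpha=0$.

So $\Sel_{\{q\}}(\Z_p)$ has rank $r+2\geq2\rho+2$. By Theorem~\ref{main},
$\kappa_{\{q\}}$ has order at least $\rho+1$. Therefore
$f_qz=s_q\kappa_{\{q\}}$ lies in $T\otimes I^{\rho+1}$, and $f_qx=0$. We
have shown that
\[ x(\tau h\tau)+x(h)=0\qquad\text{for all }h\in\cH_0. \]
In other words $x^\tau=-\tau\circ x$ on $\cH_0$. Both $x$ and $x^\tau$ are
$G_K$-equivariant there, so $\tau$ commutes with $G_K$ on the submodule
$x(\cH_0)$ of $E[p^j]$. If this submodule were nonzero, it would contain
$E[p]$, and $\tau$ would be a scalar on $E[p]$. This is impossible for odd
$p$. Hence $x(\cH_0)=0$. \qed

\subsection{Proof of the Corollary}
Both assertions concern finitely generated abelian groups, so they can be
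checked after tensoring with $\Z_p$ for each prime $p$ which is not
inverted. For $d\mid S$, let $\nu:\Z[\Gamma_d]\to\Z[\Gamma_S]$ send a group
element to the sum of its preimages. This map is $\Z[\Gamma_S]$-linear, so
it sends $I_d^m$ into $I_S^m$ for every $m$. It sends $\Theta_d$ to
$\sum_{\sigma\in\Gamma_S}\sigma y_d\otimes\sigma$.

Thus $\theta'(E,S)$ is an integral linear combination of the products
$\nu(\Theta_d)\cdot\nu(\Theta_{d'})^*$, where $*$ is the involution
$\sigma\mapsto\sigma^{-1}$ of the group ring. By Theorem A each product lies
in $E(K[S])^{\otimes2}\otimes I_S^{2\lfloor r/2\rfloor}\otimes\Z_p$. This
gives (D1). If $r$ is even, it also shows that the coefficient in (D2) is
zero. If $r$ is odd, (D2) follows from Theorem B applied to both factors.
\qed

\begin{rem}
1. The primes $p$ with $E[p]$ reducible remain open, since Lemma~\ref{cheb}
fails for them. At $p=2$, the parity conditions enter the proof of Theorem A
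only through Lemma~\ref{cover} and the number of generators of $\Phi_\ell$.

2. Let $r^\pm$ be the ranks of the eigenspaces of $\tau$ on $E(K)$. Under
his hypotheses Darmon also obtains the order of vanishing
$\max(r^+,r^-)-1$, which exceeds $\lfloor r/2\rfloor$ when
$|r^+-r^-|\geq3$. Our twisting destroys the eigenspaces, and we do not
recover this refinement.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BH} D. Bullach and M. H. L. Honnor, \emph{On the refined
`Birch--Swinnerton-Dyer type' conjectures of Mazur and Tate},
arXiv:2511.07203.
\bibitem{CS} F. Castella and T. Sano, \emph{On the equivariant Heegner point
main conjecture and refined conjectures of Birch--Swinnerton-Dyer type},
arXiv:2611.34704.
\bibitem{Da} H. Darmon, \emph{A refined conjecture of Mazur--Tate type for
Heegner points}, Invent. Math. \textbf{110} (1992), 123--146.
\bibitem{Gr} B. H. Gross, \emph{Kolyvagin's work on modular elliptic
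curves}, in: $L$-functions and Arithmetic, London Math. Soc. Lecture Note
Ser. 153, 1991, 235--256.
\bibitem{Ho} B. Howard, \emph{The Heegner point Kolyvagin system}, Compos.
Math. \textbf{140} (2004), 1439--1472.
\bibitem{Ko} V. A. Kolyvagin, \emph{Euler systems}, in: The Grothendieck
Festschrift II, Progr. Math. 87, 1990, 435--483.
\bibitem{KN} D. Kriz and A. C. Nordentoft, \emph{Horizontal $p$-adic
$L$-functions}, arXiv:2310.20678.
\bibitem{LZ} D. Loeffler and S. L. Zerbes, \emph{Ultra-Kolyvagin systems and
non-ordinary Selmer groups}, arXiv:2511.08793.
\bibitem{LV} M. Longo and S. Vigni, \emph{A refined Beilinson--Bloch
conjecture for motives of modular forms}, Trans. Amer. Math. Soc.
\textbf{369} (2017), 7301--7342.
\bibitem{Ma} B. Mazur, \emph{Rational isogenies of prime degree}, Invent.
Math. \textbf{44} (1978), 129--162.
\bibitem{MT} B. Mazur and J. Tate, \emph{Refined conjectures of the ``Birch
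and Swinnerton-Dyer type''}, Duke Math. J. \textbf{54} (1987), 711--750.
\bibitem{Ne1} J. Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque
\textbf{310} (2006).
\bibitem{Ne2} J. Nekov\'a\v r, \emph{The Euler system method for CM points
on Shimura curves}, in: $L$-functions and Galois Representations, London
Math. Soc. Lecture Note Ser. 320, 2007, 471--547.
\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of
Number Fields}, 2nd ed., Springer, 2008.
\bibitem{Notes} \emph{Notes on the $p$-converse to the Gross--Zagier and
Kolyvagin theorem for odd $p$, as announced by OpenAI}, arXiv:2612.09147.
\bibitem{Ot} K. Ota, \emph{Kato's Euler system and the Mazur--Tate refined
conjecture of BSD type}, Amer. J. Math. \textbf{140} (2018), 495--542.
\bibitem{Se} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points
d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972),
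259--331.
\bibitem{Sw} N. Sweeting, \emph{Kolyvagin's conjecture and patched Euler
systems in anticyclotomic Iwasawa theory}, arXiv:2012.11771.
\end{thebibliography}

\end{document}
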